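\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{counterexample}[thm]{Counterexample}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\li}{\mathbf{li}}
\newcommand{\lift}{\rightrightarrows}
\newcommand{\AST}{\mathtt{AST}}
\newcommand{\PAST}{\mathtt{PAST}}
\newcommand{\SAST}{\mathtt{SAST}}
\newcommand{\PSN}{\mathtt{PSN}}
\newcommand{\wAST}{\mathtt{wAST}}
\newcommand{\wPAST}{\mathtt{wPAST}}
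\newcommand{\wPSN}{\mathtt{wPSN}}
\newcommand{\edl}{\operatorname{edl}}
\newcommand{\edh}{\operatorname{edh}}
\newcommand{\edc}{\operatorname{edc}}
\newcommand{\erc}{\operatorname{erc}}
\newcommand{\fs}[1]{\mathsf{#1}}

\begin{document}

\title[Innermost Rewriting Is Slowest]{Innermost Rewriting Is Slowest:\\ A Short Proof for Linear Non-Overlapping Probabilistic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Probabilistic Term Rewriting, Almost-Sure Termination, Evaluation Strategies}

\begin{abstract}
For non-overlapping linear probabilistic term rewrite systems, innermost and full rewriting agree on almost-sure termination, on its positive and strong variants, and on expected complexity. The proof of this theorem by Kassing and Giesl rebuilds an infinite tree of rewrite steps infinitely often and then analyzes the limit. We give a self-contained proof that consists of one observation on contexts and one induction on the number of steps. It yields a stronger statement: at every point in time, every innermost evaluation is at least as likely to be still running as any other evaluation. The same induction gives the known criteria for weak termination, for leftmost-innermost rewriting, and for spare systems.
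\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Termination provers for term rewriting are strongest when they may assume that arguments are evaluated first. It is therefore useful to know when this \emph{innermost} strategy is the worst case. For ordinary rewrite systems, innermost termination implies termination if the system is orthogonal~\cite{ODo77}, and even if it is merely non-overlapping~\cite{Gra95}. A related criterion for runtime complexity is given in~\cite{FG17}.

In a \emph{probabilistic term rewrite system} (PTRS)~\cite{BG05,ADY20}, the result of a step is drawn at random, while the choice of the redex remains non-deterministic. One may then ask that every evaluation stops with probability~$1$ ($\AST$), that every evaluation has finite expected length ($\PAST$), or that these expected lengths are bounded for each start term ($\SAST$). The innermost versions of these properties can be proved automatically by dependency pairs~\cite{KG23,KSG25}. Kassing, Frohn, and Giesl~\cite{KFG24} discovered that innermost $\AST$ and $\PAST$ carry over to full rewriting if the PTRS is non-overlapping and linear. Kassing and Giesl~\cite[Thm.~4.2]{KG25} added $\SAST$ and also treated expected complexity. Their theorem is the subject of this paper.

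The proof in~\cite[App.~A]{KG25} converts a given evaluation into an innermost one. It represents the evaluation as an infinite tree, selects a topmost non-innermost step, traces an innermost redex through the subtree below that step, and rebuilds the subtree so that this redex is contracted first. After infinitely many such rounds one has to show that a limit tree exists. Two further arguments about its leaves then bound the probability of termination and the expected length.

We compare numbers instead. Let $h_n(t)$ be the best probability with which any strategy can perform $n$ steps from the term~$t$. We show by induction on $n$ that an innermost first step always attains this optimum. The induction step swaps two finite sums. To make it go through, we state the claim for contexts with \emph{at most} one hole, so that erasing a redex is not a special case. Comparing strategies by swapping adjacent steps is an established idea, due in rewriting to Newman~\cite{New42} and van Oostrom~\cite{Oos07} and developed for probabilistic rewriting by Faggian~\cite{Fag22}. We discuss this work in Section~\ref{sec:related}, but our proofs use no result from it or from~\cite{KFG24,KG25}.

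\subsection*{Structure}
Sections~\ref{sec:prelim} and~\ref{sec:ptrs} fix the definitions. The complete proof of the theorem is in Section~\ref{sec:main}. The rest of Section~\ref{sec:relating} and Section~\ref{sec:spare} reuse it for the other strategy criteria of~\cite{KG25}. Section~\ref{sec:related} covers related work, and Section~\ref{sec:conclusion} concludes.

\subsection*{Contributions of the Paper}
The termination criteria themselves are due to~\cite{KFG24,KG25}. We contribute:
\begin{itemize}
\item A proof of the main criterion (Thm.~\ref{thm:main}) in its full generality, including infinite systems and erasing rules. It handles $\AST$, $\PAST$, and $\SAST$ together and needs neither trees nor limits of transformations.
\item A sharper comparison (Lemma~\ref{lem:slowest}). In~\cite[Lemma~4.3]{KG25}, \emph{some} innermost sequence is shown to be at least as bad as a given sequence, in the limit and in expectation. We show this for \emph{every} innermost sequence and after \emph{every} number of steps.
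\item As a by-product, the equivalence of $\PAST$ and $\SAST$ for non-overlapping linear PTRSs (Cor.~\ref{cor:complexity}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Our notation for terms follows~\cite{BN98}. Let $\TT$ be the set of terms over a signature $\Sigma$ and variables $\VV$, and let $\VV(t)$ be the set of variables of~$t$. We write $t|_\pi$ for the subterm at position~$\pi$, and $t[r]_\pi$ for the result of replacing it by~$r$. The root position is~$\varepsilon$, and $t\sigma$ is the instance of $t$ under the substitution~$\sigma$. A term is \emph{linear} if no variable occurs in it twice.

We deviate from the usual conventions in one point. A \emph{context} $C$ is a term with \textbf{at most one} occurrence of an extra constant~$\square$, the \emph{hole}. Replacing the hole by $v \in \TT$ gives the term $C[v] \in \TT$. If $C$ has no hole, then $C[v] = C$.

\section{Probabilistic Term Rewriting}\label{sec:ptrs}

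The notions in this section are those of~\cite{ADY20,KG25}.

\subsection{Rules and Rewrite Sequences}

A \emph{multi-distribution} is a finite multiset $\{p_1 : t_1, \ldots, p_k : t_k\}$, abbreviated $\{p_j : t_j\}_j$, with $t_j \in \TT$, $p_j > 0$, and $\sum_j p_j = 1$. A \emph{PTRS} $\PP$ is a countable set of rules $\ell \to \{p_j : r_j\}_j$ with $\ell \notin \VV$ and $\VV(r_j) \subseteq \VV(\ell)$ for all~$j$. An instance $\ell\sigma$ of a left-hand side is a \emph{redex}, and a term without redexes is a \emph{normal form}. If $t|_\pi = \ell\sigma$, then \emph{contracting} this redex gives the \emph{full} rewrite step
\[ t \;\to_\ff\; \{p_j : t[r_j\sigma]_\pi\}_j . \]
A redex is \emph{innermost} if its proper subterms are normal forms. We write $\to_\ii$ for steps that contract an innermost redex, and $\to_\li$ if it is the leftmost such redex. So ${\to_\li} \subseteq {\to_\ii} \subseteq {\to_\ff}$, and every term that is not a normal form has a step of each kind.

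The PTRS $\PP$ is \emph{left-linear} if every $\ell$ is linear, \emph{right-linear} if every $r_j$ is linear, and \emph{linear} if it is both. It is \emph{non-erasing} (NE) if $\VV(r_j) = \VV(\ell)$ always holds. It is \emph{non-overlapping} (NO) if, after renaming variables apart, no left-hand side unifies with a non-variable subterm of a left-hand side, apart from each rule with itself at the root. In this case a redex matches only one rule, so it can be contracted in only one way.

\begin{defi}[Lifting]
Let $s \in \{\ff,\ii,\li\}$. We write $\{p_j : t_j\}_j \lift_s \bigcup_j p_j \cdot \rho_j$ if for each~$j$, either $t_j \to_s \rho_j$, or $t_j$ is a normal form and $\rho_j = \{1 : t_j\}$. Here $p \cdot \rho$ multiplies the probabilities in $\rho$ by~$p$, and the union is that of multisets. An \emph{$s$-sequence} is an infinite sequence $\vec\mu = (\mu_n)_{n \in \IN}$ with $\mu_n \lift_s \mu_{n+1}$ for all~$n$. It is a sequence \emph{from $t$} if $\mu_0 = \{1 : t\}$.
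\end{defi}

Note that every multi-distribution starts an $s$-sequence, for each~$s$.

\subsection{Notions of Termination}

Let $|\mu|$ be the total probability of the normal forms in~$\mu$. The \emph{expected derivation length} of a sequence and the \emph{expected derivation height} of a term are
\[ \edl(\vec\mu) = \sum_{n \ge 0} (1 - |\mu_n|), \qquad
   \edh_s(t) = \sup\{\edl(\vec\mu) \mid \vec\mu \text{ is an $s$-sequence from } t\}. \]

\begin{defi}[$\AST$, $\PAST$, $\SAST$]
The PTRS $\PP$ is
\begin{itemize}
\item $\AST_s$ if $\lim_{n} |\mu_n| = 1$ for every $s$-sequence $\vec\mu$,
\item $\PAST_s$ if $\edl(\vec\mu) < \infty$ for every $s$-sequence $\vec\mu$ from a term,
\item $\SAST_s$ if $\edh_s(t) < \infty$ for every term $t$.
\end{itemize}
It is $\wAST_s$ (resp.\ $\wPAST_s$) if from every term there is some $s$-sequence $\vec\mu$ with $\lim_n |\mu_n| = 1$ (resp.\ $\edl(\vec\mu) < \infty$).
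\end{defi}

A statement about $\PSN$ is meant for each of $\AST$, $\PAST$, and $\SAST$. The corresponding weak property $\wPSN$ is $\wAST$ in the first case and $\wPAST$ in the other two.

A symbol is \emph{defined} if it is the root of a left-hand side. A term is \emph{basic} if its root is defined and it contains no other occurrence of a defined symbol. The \emph{expected derivational complexity} $\edc_s(n)$ is the supremum of $\edh_s(t)$ over all terms of size at most~$n$. The \emph{expected runtime complexity} $\erc_s(n)$ is the same supremum taken over basic terms.

\section{Relating the Rewrite Strategies}\label{sec:relating}

\subsection{From \texorpdfstring{$\PSN_\ii$ to $\PSN_\ff$}{Innermost to Full Termination}}\label{sec:main}

Both halves of linearity have to enter the proof, as two examples of Kassing and Giesl show.

\begin{counterexample}[{\cite[Counterex.~4.1 and 4.4]{KG25}}]\label{cex}
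The PTRSs
\begin{align*}
\PP_1 &: \quad \fs{g} \to \{\tfrac34 : \fs{d}(\fs{g}),\ \tfrac14 : \fs{0}\}, & \fs{d}(x) &\to \{1 : \fs{c}(x,x)\},\\
\PP_2 &: \quad \fs{a} \to \{\tfrac12 : \fs{b},\ \tfrac12 : \fs{c}\}, & \fs{f}(x,x) &\to \{1 : \fs{f}(\fs{a},\fs{a})\}
\end{align*}
are NO and $\SAST_\ii$, but not $\AST_\ff$. The first is left-linear and the second is right-linear.
\end{counterexample}

\begin{thm}[{From $\PSN_\ii$ to $\PSN_\ff$, \cite[Thm.~4.2]{KG25}}]\label{thm:main}
If $\PP$ is NO and linear, then
\[ \PSN_\ff \iff \PSN_\ii . \]
\end{thm}

We derive the theorem from the following comparison.

\begin{lem}[Innermost Rewriting Is Slowest]\label{lem:slowest}
Let $\PP$ be NO and linear. If $\vec\mu$ is an $\ff$-sequence and $\vec\nu$ is an $\ii$-sequence with $\mu_0 = \nu_0$, then $|\nu_n| \le |\mu_n|$ for all $n \in \IN$.
\end{lem}

The two sequences are compared through a third quantity.

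\begin{defi}[Survival Probability]\label{def:h}
Define $h_n : \TT \to [0,1]$ by
\[ h_0(t) = 1, \qquad h_{n+1}(t) = \sup\{ h_n(\mu) \mid t \to_\ff \mu \}, \]
where $\sup \emptyset = 0$ and $h_n(\{p_j : t_j\}_j) = \sum_j p_j\, h_n(t_j)$.
\end{defi}

Thus $h_n$ vanishes on normal forms for $n \ge 1$, and $h_1(\mu) = 1 - |\mu|$.

We need one fact about terms. A step that does not contract a given innermost redex does not depend on that redex and does not copy it.

\begin{lem}[Steps of a Context]\label{lem:context}
Let $\PP$ be NO and linear, let $u$ be an innermost redex, and let $C$ be a context. If a step $C[u] \to_\ff \mu$ does not take place at the position of the hole, then there are contexts $C_j$ and probabilities $p_j$ with
\[ \mu = \{p_j : C_j[u]\}_j \qquad\text{and}\qquad C[v] \to_\ff \{p_j : C_j[v]\}_j \quad\text{for all } v \in \TT. \]
\end{lem}

\begin{proof}
Let the step apply $\ell \to \{p_j : r_j\}_j$ at position $\pi$ with the substitution~$\sigma$. As $u$ is innermost, $\pi$ is not below the hole, so it is a position of~$C$. We first write $C|_\pi$ as $\ell\sigma'$.

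If $C|_\pi$ has no hole, take $\sigma' = \sigma$. Otherwise the hole is at a position $\chi \ne \varepsilon$ of $C|_\pi$, and $(\ell\sigma)|_\chi = u$ is a redex. By NO, $\chi$ is not a non-variable position of~$\ell$. So $\chi = \alpha.\beta$, where $\ell|_\alpha$ is a variable~$y$. Let $\sigma'$ agree with $\sigma$ except that $\sigma'(y) = \sigma(y)[\square]_\beta$. Since $y$ occurs only once in~$\ell$, we have $C|_\pi = \ell\sigma'$.

Put $C_j = C[r_j\sigma']_\pi$. In the first case, $C_j$ has as many holes as~$C$. In the second, it has one hole for each occurrence of $y$ in~$r_j$, hence at most one. Now replace $\square$ by $v$ in $C$, $\sigma'$, and~$C_j$. The rule then gives the step $C[v] \to_\ff \{p_j : C_j[v]\}_j$ at position~$\pi$, and for $v = u$ this is the given step.
\end{proof}

\begin{lem}[Exchange]\label{lem:exchange}
Let $\PP$ be NO and linear, and let contracting the innermost redex $u$ yield $\{q_i : u_i\}_i$. For all $n \in \IN$ and all contexts~$C$,
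\[ h_{n+1}(C[u]) \;\le\; \sum_i q_i\, h_n(C[u_i]). \]
\end{lem}

\begin{proof}
We use induction on~$n$. For $n = 0$ the right-hand side is~$1$. For $n \ge 1$ we must show that it bounds $h_n(\mu)$ for each step $C[u] \to_\ff \mu$. If the step is at the hole, then $\mu = \{q_i : C[u_i]\}_i$ by NO, and we have equality. Otherwise, take $p_j$ and $C_j$ from Lemma~\ref{lem:context}. Then
\begin{equation}\label{eq:swap}
h_n(\mu) \;=\; \sum_j p_j\, h_n(C_j[u])
\;\le\; \sum_{i} q_i \sum_j p_j\, h_{n-1}(C_j[u_i])
\;\le\; \sum_i q_i\, h_n(C[u_i]).
\end{equation}
The first inequality is the induction hypothesis for the contexts~$C_j$, with the two sums swapped. The second is the definition of $h_n$, applied to the steps $C[u_i] \to_\ff \{p_j : C_j[u_i]\}_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slowest}]
By Def.~\ref{def:h}, every step $t \to_\ff \rho$ satisfies $h_m(\rho) \le h_{m+1}(t)$. An innermost step has the form $C[u] \to_\ii \{q_i : C[u_i]\}_i$, so Lemma~\ref{lem:exchange} supplies the reverse inequality:
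\begin{equation}\label{eq:optimal}
t \to_\ii \rho \quad\text{implies}\quad h_m(\rho) = h_{m+1}(t).
\end{equation}
For a normal form $t$ and $m \ge 1$ we have $h_m(t) = 0 = h_{m+1}(t)$. Taking weighted sums, we obtain $h_m(\mu_{k+1}) \le h_{m+1}(\mu_k)$ and $h_m(\nu_{k+1}) = h_{m+1}(\nu_k)$ for all $m \ge 1$ and $k \ge 0$. Applying each of these $n$ times gives
\begin{equation}\label{eq:chain}
1 - |\mu_n| \;=\; h_1(\mu_n) \;\le\; h_{n+1}(\mu_0) \;=\; h_{n+1}(\nu_0) \;=\; h_1(\nu_n) \;=\; 1 - |\nu_n| .
\end{equation}
This is the claim.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Every $\ii$-sequence is an $\ff$-sequence, which gives ``$\Longrightarrow$''. Conversely, given an $\ff$-sequence $\vec\mu$, pick any $\ii$-sequence $\vec\nu$ with $\nu_0 = \mu_0$. By Lemma~\ref{lem:slowest}, $\lim_n |\mu_n| \ge \lim_n |\nu_n|$ and $\edl(\vec\mu) \le \edl(\vec\nu)$. The first inequality settles $\AST$. The second settles $\PAST$, and it also gives $\edh_\ff(t) \le \edh_\ii(t)$ for all~$t$, which settles $\SAST$.
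\end{proof}

This completes the proof. Linearity was used only in Lemma~\ref{lem:context}, and this is where the systems of Counterex.~\ref{cex} fail. For $\PP_1$, the context $\fs{d}(\square)$ rewrites to $\fs{c}(\square,\square)$, which has two holes. For $\PP_2$, the root step of $\fs{f}(\fs{a},\fs{a})$ is not a step of the context $\fs{f}(\square,\fs{a})$. The next example shows why we allow contexts without a hole.

\begin{exa}[Erasing in One Branch]
Consider the rules $\fs{f}(x) \to \{\frac12 : x,\ \frac12 : \fs{b}\}$ and $\fs{a} \to \{\frac12 : \fs{a},\ \frac12 : \fs{b}\}$, and let $u = \fs{a}$ and $C = \fs{f}(\square)$. The root step has $C_1 = \square$ and $C_2 = \fs{b}$, so it erases $u$ in just one of its two branches. For $C_2$, the induction hypothesis reads $h_n(\fs{b}) \le h_{n-1}(\fs{b})$. In general, the monotonicity $h_{n+1}(t) \le h_n(t)$ that erasure calls for is the hole-free case of Lemma~\ref{lem:exchange}, and needs no separate proof.
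\end{exa}

The result on complexity from~\cite[Thm.~4.6]{KG25} follows as well, together with a formula for the expected derivation height.

\begin{cor}[Expected Complexity]\label{cor:complexity}
If $\PP$ is NO and linear, then for every term $t$ and every $\ii$-sequence $\vec\nu$ from~$t$,
\[ \edh_\ff(t) = \edh_\ii(t) = \edl(\vec\nu) = \sum_{n \ge 1} h_n(t). \]
Hence $\edc_\ff = \edc_\ii$ and $\erc_\ff = \erc_\ii$, and the four properties $\PAST_\ii$, $\PAST_\ff$, $\SAST_\ii$, and $\SAST_\ff$ are equivalent.
\end{cor}

\begin{proof}
Summing \eqref{eq:chain} over $n$ gives $\edl(\vec\mu) \le \sum_{n \ge 1} h_n(t) = \edl(\vec\nu)$ for every $\ff$-sequence $\vec\mu$ from~$t$. So $\vec\nu$ attains both suprema.
\end{proof}

\subsection{From \texorpdfstring{$\wPSN_\ff$ to $\PSN_\ff$}{Weak to Strong Termination}}

If nothing is erased, then the inequalities in \eqref{eq:swap} are equalities and the strategy does not matter at all.

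\begin{thm}[{From $\wPSN_\ff$ to $\PSN_\ff$, \cite[Thm.~4.9]{KG25}}]\label{thm:weak}
If $\PP$ is NO, linear, and NE, then
\[ \PSN_\ff \iff \wPSN_\ff . \]
\end{thm}

\begin{proof}
We show by induction on $n$ that $h_n(\mu) = h_{n+1}(t)$ for every step $t \to_\ff \mu$. For $n = 0$ both sides are~$1$. For $n \ge 1$, write $t = C[u]$, where $u$ is an innermost redex and $C$ has a hole. If the step is at the hole, then \eqref{eq:optimal} applies. Otherwise consider \eqref{eq:swap}. By NE, each $C_j$ constructed for Lemma~\ref{lem:context} has a hole, so the first inequality is an equality by~\eqref{eq:optimal}. The second is an equality by the induction hypothesis. The last sum in \eqref{eq:swap} equals $h_{n+1}(t)$, again by~\eqref{eq:optimal}.

As in \eqref{eq:chain}, it follows that $1 - |\mu_n| = h_{n+1}(\mu_0)$ for every $\ff$-sequence~$\vec\mu$. So $\wAST_\ff$ implies $h_n(t) \to 0$ for every term~$t$. Since $h_{n+1}(\mu_0)$ is a finite weighted sum of such values, $\AST_\ff$ follows. Moreover, all $\ff$-sequences from $t$ have the same expected length. Hence $\wPAST_\ff$ implies $\SAST_\ff$, and thus $\PAST_\ff$. The converse implications hold because every term starts a sequence.
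\end{proof}

\subsection{From \texorpdfstring{$\PSN_\li$ to $\PSN_\ii$}{Leftmost-Innermost to Innermost Termination}}

When only innermost steps are compared, linearity is not needed.

\begin{thm}[{From $\PSN_\li$ to $\PSN_\ii$, \cite[Thm.~4.11 and 4.13]{KG25}}]\label{thm:li}
If $\PP$ is NO, then
\[ \PSN_\ii \iff \PSN_\li, \qquad \edc_\ii = \edc_\li, \qquad \erc_\ii = \erc_\li . \]
\end{thm}

\begin{proof}
Replace $\to_\ff$ by $\to_\ii$ in Def.~\ref{def:h} and Lemma~\ref{lem:context}. An innermost step of $C[u]$ cannot be strictly above the hole, because $u$ is a redex. So in the proof of Lemma~\ref{lem:context} only the case without a hole in $C|_\pi$ arises, and this case does not use linearity. The resulting steps of $C[v]$ contract the same redex $C|_\pi$, so they are innermost. The proofs of Lemmas~\ref{lem:exchange} and~\ref{lem:slowest} now apply unchanged and give $|\nu_n| \le |\mu_n|$ for any two $\ii$-sequences with $\mu_0 = \nu_0$. By symmetry, $|\nu_n| = |\mu_n|$. All claims follow by choosing $\vec\nu$ to be an $\li$-sequence.
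\end{proof}

\section{Weakening Right-Linearity}\label{sec:spare}

Right-linearity served only to keep the redex $u$ from being copied, so copying normal forms is harmless. Following~\cite{FG17,KG25}, a step with the rule $\ell \to \{p_j : r_j\}_j$ and the substitution $\sigma$ is \emph{spare} if $\sigma(y)$ is a normal form whenever $y$ occurs more than once in some~$r_j$. The PTRS is \emph{spare} if all steps in $\ff$-sequences from basic terms are spare. We write $\PSN_s^{\mathcal{B}}$ for the restriction of $\PSN_s$ to sequences from basic terms.

\begin{thm}[{Spare Systems, \cite[Thm.~5.9 and 5.12]{KG25}}]\label{thm:spare}
If $\PP$ is NO, left-linear, and spare, then
\[ \PSN_\ff^{\mathcal{B}} \iff \PSN_\ii^{\mathcal{B}}, \qquad \erc_\ff = \erc_\ii . \]
\end{thm}

\begin{proof}
Let $S$ be the set of terms that occur in $\ff$-sequences from basic terms. Every step from a term in $S$ is spare and leads to terms in~$S$. Lemma~\ref{lem:context} remains true if $C[u] \in S$: in its proof, $\sigma(y)$ contains the redex $u$, so $y$ occurs at most once in each~$r_j$. Since also $C_j[u] \in S$, the induction for Lemma~\ref{lem:exchange} works for all contexts with $C[u] \in S$. Thus \eqref{eq:optimal} holds for $t \in S$, and \eqref{eq:chain} holds for sequences from a basic term. Now conclude as for Thm.~\ref{thm:main} and Cor.~\ref{cor:complexity}.
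\end{proof}

\section{Related Work}\label{sec:related}

The closest work is~\cite{KFG24,KG25}, which contains the only earlier proofs of Thm.~\ref{thm:main} that we know. The syntactic content of Lemma~\ref{lem:context} is the classical analysis of parallel and nested redexes from the proof of the critical pair lemma~\cite{BN98}. It also appears in the proof of~\cite[Lemma~4.3]{KG25}, where it is applied throughout an infinite tree. What we remove is the construction built on top of it.

Deriving a global comparison of strategies from local diagrams goes back to Newman's random descent~\cite{New42}. Van Oostrom~\cite{Oos07} turned it into a general method for proving strategies minimal or maximal, see also~\cite{OT16}. Probabilistic diamond properties were studied in~\cite{DFVY17,DM18}. Faggian~\cite{Fag22} extended van Oostrom's method to probabilistic abstract rewriting, with local criteria for one strategy to be better than another, and applied it to a probabilistic $\lambda$-calculus. Lemma~\ref{lem:slowest} is a comparison of this kind, and the swap in \eqref{eq:swap} plays the role of the local diagram. With the functions $h_n$, we can perform the swap on single terms. We never have to join two multi-distributions, which is awkward if a redex is erased in only some branches.

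The recursion in Def.~\ref{def:h} is the finite-horizon optimality equation of a Markov decision process~\cite{Put94}. Proving a policy optimal by interchanging two consecutive actions is a standard device in stochastic scheduling~\cite{Ros83}. A different route to strategy independence, which attaches the random samples to positions in terms, is taken for a probabilistic $\lambda$-calculus in~\cite{KO21}.

\section{Conclusion}\label{sec:conclusion}

For a non-overlapping linear PTRS, every innermost step maximizes the probability of running for $n$ steps, for all $n$ at once. This follows from a single exchange of sums. It implies that innermost and full rewriting agree on $\AST$, $\PAST$, $\SAST$, and expected complexity, and small changes give the criteria for weak termination, leftmost-innermost rewriting, and spare systems. We have not addressed the modularity results of~\cite{KG25}. Nor does our argument settle the question raised there of whether NO can be relaxed to locally confluent overlay systems, since Lemma~\ref{lem:exchange} relies on each redex having only one contraction.

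\begin{thebibliography}{DFVY17}

\bibitem[ADY20]{ADY20}
M.~Avanzini, U.~Dal Lago, and A.~Yamada.
On probabilistic term rewriting.
\emph{Science of Computer Programming}, 185, 2020.

\bibitem[BG05]{BG05}
O.~Bournez and F.~Garnier.
Proving positive almost-sure termination.
In \emph{Proc.\ RTA 2005}, LNCS 3467, 2005.

\bibitem[BN98]{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem[DFVY17]{DFVY17}
U.~Dal Lago, C.~Faggian, B.~Valiron, and A.~Yoshimizu.
The geometry of parallelism: classical, probabilistic, and quantum effects.
In \emph{Proc.\ POPL 2017}. arXiv:1610.09629.

\bibitem[DM18]{DM18}
A.~D\'iaz-Caro and G.~Mart\'inez.
Confluence in probabilistic rewriting.
\emph{ENTCS}, 338, 2018. arXiv:1708.03536.

\bibitem[Fag22]{Fag22}
C.~Faggian.
Probabilistic rewriting and asymptotic behaviour: on termination and unique normal forms.
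\emph{Logical Methods in Computer Science}, 18(2), article~5, 2022. arXiv:1804.05578.

\bibitem[FG17]{FG17}
F.~Frohn and J.~Giesl.
Analyzing runtime complexity via innermost runtime complexity.
In \emph{Proc.\ LPAR 2017}.

\bibitem[Gra95]{Gra95}
B.~Gramlich.
Abstract relations between restricted termination and confluence properties of rewrite systems.
\emph{Fundamenta Informaticae}, 24, 1995.

\bibitem[KFG24]{KFG24}
J.-C.~Kassing, F.~Frohn, and J.~Giesl.
From innermost to full almost-sure termination of probabilistic term rewriting.
In \emph{Proc.\ FoSSaCS 2024}.

\bibitem[KG23]{KG23}
J.-C.~Kassing and J.~Giesl.
Proving almost-sure innermost termination of probabilistic term rewriting using dependency pairs.
In \emph{Proc.\ CADE 2023}.

\bibitem[KG25]{KG25}
J.-C.~Kassing and J.~Giesl.
From innermost to full probabilistic term rewriting: almost-sure termination, complexity, and modularity.
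\emph{Logical Methods in Computer Science}, 21(4):28:1--28:79, 2025. arXiv:2409.17714.

\bibitem[KO21]{KO21}
A.~Kenyon-Roberts and C.-H.~L.~Ong.
Supermartingales, ranking functions and probabilistic lambda calculus.
In \emph{Proc.\ LICS 2021}. arXiv:2102.11164.

\bibitem[KSG25]{KSG25}
J.-C.~Kassing, L.~V.~Spitzer, and J.~Giesl.
Dependency pairs for expected innermost runtime complexity and strong almost-sure termination of probabilistic term rewriting.
In \emph{Proc.\ PPDP 2025}.

\bibitem[New42]{New42}
M.~H.~A.~Newman.
On theories with a combinatorial definition of ``equivalence''.
\emph{Annals of Mathematics}, 43(2):223--243, 1942.

\bibitem[O'D77]{ODo77}
M.~J.~O'Donnell.
\emph{Computing in Systems Described by Equations}.
LNCS 58, Springer, 1977.

\bibitem[Oos07]{Oos07}
V.~van Oostrom.
Random descent.
In \emph{Proc.\ RTA 2007}, LNCS 4533, 2007.

\bibitem[OT16]{OT16}
V.~van Oostrom and Y.~Toyama.
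Normalisation by random descent.
In \emph{Proc.\ FSCD 2016}.

\bibitem[Put94]{Put94}
M.~L.~Puterman.
\emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}.
Wiley, 1994.

\bibitem[Ros83]{Ros83}
S.~M.~Ross.
\emph{Introduction to Stochastic Dynamic Programming}.
Academic Press, 1983.

\end{thebibliography}

\end{document}
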